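\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}\newcommand{\ii}{\mathbf i}
\newcommand{\fq}{\mathfrak q}\newcommand{\ve}{\varepsilon}
\newcommand{\sE}{\mathsf E}\newcommand{\sK}{\mathsf K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
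\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Free-Boundary Dimers and the Mixed Gaussian Free Field]
{Doubly Free-Boundary Rail-Yard Dimers and the Gaussian Free Field
with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the height fluctuations of rail-yard dimers whose left and right
boundaries are both free. The word and the weights are arbitrary, provided that
the partition function is finite, the weights are bounded below, and the
empirical distribution of the columns converges.

We show that the liquid region is homeomorphic to a half-annulus. On this
region, up to and including the free boundaries, the centered height converges
to the Gaussian free field with Neumann conditions on the two arcs and Dirichlet
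conditions on the two segments. Convergence holds locally in every Sobolev space
of negative index. Along a column it holds for test distributions in
$H^{-1/2}$, which is optimal. The measure $q^{\mathrm{vol}}$ is covered for
every convergent sequence of words.

For uniformly admissible weights, convergence extends to whole interior columns
and to all continuous test functions of at most exponential growth. This
contains Li's central limit theorem for Laplace observables, without its
periodicity and separation hypotheses and with a corrected spectral function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two free boundaries}

Rail-yard graphs \cite{BBCCR} describe many lozenge and domino models through
sequences of interlacing partitions. Leaving both end partitions free gives the
free boundary Schur process. Its partition function was found in \cite{BCC} and
its correlation functions in \cite{BBNV}. Gaussian free field fluctuations are
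known for empty end partitions \cite{Ahn,LV} and on the cylinder \cite{ARVP}.
For dimers in a half-plane with one free boundary, Berestycki, Lis and Qian
\cite{BLQ} obtained the Neumann free field.

The closest result for two free boundaries is due to Li
\cite[Theorem~2.15]{Li}; Li and Shi \cite{LS} treat a Jack deformation. Li's
theorem concerns piecewise periodic weights that stay uniformly away from the
values at which the partition function diverges. It also requires inequalities
that make certain zeros and poles interlace. It states that Laplace transforms
of the height along interior columns of type $L$ are asymptotically Gaussian,
and it expresses their covariance through an annular kernel. It does not give
convergence of the height as a field. Its hypotheses exclude the measure
$q^{\mathrm{vol}}$, $q\uparrow1$, for every periodic word.

\subsection{The Gaussian free field on the liquid region}

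We remove the periodicity, the interlacing inequalities, the uniform
admissibility and the restriction on the columns, and we identify the field.
The critical point of the action maps the liquid region onto a half-annulus
(Theorem~\ref{t:liquid}). The centered height converges to the pullback of the
mixed Dirichlet--Neumann Gaussian free field (Theorem~\ref{t:gff}).

As in \cite{Li,DM}, the liquid region is described by the existence of a nonreal
critical point. In this generality we make no claim about its complement. Some
restriction is necessary there: a single nearly critical pair of weights can
create non-Gaussian fluctuations outside it (Example~\ref{ex:outlier}).

\subsection{Whole columns and Laplace observables}

Under uniform admissibility nothing is contributed from outside the liquid
region, and the limit theorem holds on whole columns (Theorem~\ref{t:global}).
For exponential test functions we recover the annular kernel of \cite{Li}. The
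spectral function of \cite{Li} needs a correction, which is explained in
Remark~\ref{r:Li}.

\subsection{Method}

The general scheme is classical: saddle-point analysis of a correlation kernel
\cite{OR}, followed by summation of height increments \cite{Ken,BF,Pet}. We use
the Pfaffian structure discovered in \cite{BBNV}. Three further ideas give the
stated generality.

First, descent contours for \emph{every} choice of weights are supplied by the
level lines of one elementary function with three logarithmic singularities.
The zeros and poles therefore need not interlace, and they may pinch the
contour. Second, the additive constant of the field is fixed by computing the
covariance between the two free boundaries. This avoids any analysis of the
frozen boundary. Third, the FKG inequality \cite{FKG} carries the result from
the liquid region to whole columns.

\subsection{Organization of the paper}

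Section~\ref{s:bk} defines the model and states the results.
Section~\ref{s:mom} contains the exact formulas and Section~\ref{s:as} their
asymptotics. Theorem~\ref{t:gff} is proved in Section~\ref{s:gff} and
Theorem~\ref{t:global} in Section~\ref{s:col}. Section~\ref{s:ex} gives two
examples.

\section{Background}\label{s:bk}

\subsection{Weighted rail-yard graphs and partitions}

A rail-yard graph with $N$ columns is specified by types $a_i\in\{\pm1\}$,
signs $b_i\in\{\pm1\}$ and weights $x_i>0$, $1\le i\le N$. We write $a_i=1$ for
type $L$ and $a_i=-1$ for type $R$. Its free-boundary dimer states of charge zero
correspond to sequences of partitions $\lambda^{(0)},\dots,\lambda^{(N)}$; see
\cite{BBCCR} and \cite[Section~2]{Li}. Here $\lambda^{(i)}$ arises from
$\lambda^{(i-1)}$ by adding ($b_i=1$) or removing ($b_i=-1$) a horizontal
($a_i=1$) or vertical ($a_i=-1$) strip. The probability of a sequence is
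\[
 \frac1Z\,u^{|\lambda^{(0)}|}v^{|\lambda^{(N)}|}
 \prod_{i=1}^N x_i^{\,b_i(|\lambda^{(i)}|-|\lambda^{(i-1)}|)},
 \qquad u,v>0,\quad uv<1 .
\]
It is unchanged when $(u,v,x_i)$ is replaced by $(1,uv,u^{-b_i}x_i)$. We
therefore take $u=1$ and $v\in(0,1)$, and put $\fq=v^2$. By the product formula
\eqref{e:Z} below, $Z<\infty$ exactly when
\begin{equation}\label{e:adm}
 x_j<1\ \ (b_j=-1),\qquad vx_i<1\ \ (b_i=1),\qquad
 x_ix_j<1\ \ (i<j,\ b_i=1,\ b_j=-1,\ a_i=a_j).
\end{equation}

The height at a lattice point $p=(m,y)$, $0\le m\le N$, $y\in\ZZ$, is
\[
 h(m,y)=\#\{i\ge1:\lambda_i^{(m)}-i\ge y\},\qquad \bar h=h-\EE h .
\]
The centered height of \cite{Li} is $2\bar h$.

\subsection{Assumptions}

The number $v$ is fixed, and the data $(a_i,b_i,x_i)$ depend on $N$.

\begin{assumption}\label{a:main}
For each $N$, \eqref{e:adm} holds. The weights are bounded below by a positive
constant. The measures $\frac1N\sum_{i}\delta_{(i/N,a_i,b_i,x_i)}$ converge
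weakly to a measure $\mu$.
\end{assumption}

By \eqref{e:adm} the weights are also bounded above, so the last condition
always holds along a subsequence. The next assumption is used only in
Theorem~\ref{t:global}.

\begin{assumption}[Uniform admissibility]\label{a:unif}
The left sides in \eqref{e:adm} are at most $1-\delta$, with $\delta>0$
independent of $N$.
\end{assumption}

\subsection{The spectral function and the Green function}

For $I\subset[0,1]$ put
\[
 W_I^\pm(z)=\int_{\sigma\in I,\ b=\pm1}\frac{xz}{1-axz}\,d\mu(\sigma,a,b,x),
 \qquad W^\pm=W^\pm_{[0,1]} .
\]
For $\chi\in[0,1]$ define
\begin{multline}\label{e:U}
 U_\chi(z)=W^+_{[0,\chi]}(z)+W^-_{[\chi,1]}(1/z)\\
 +\sum_{k\ge1}\bigl[W^+(\fq^kz)+W^-(\fq^k/z)+W^-(\fq^{k-1}z)+W^+(\fq^k/z)\bigr].
\end{multline}
Singularities of the terms in $1/z$ are called \emph{inner}, and the others
\emph{outer}. With $\HH$ the open upper half-plane, the \emph{liquid region} is
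\[
 \cL=\{(\chi,\kappa)\in[0,1]\times\RR:\ U_\chi(z)=\kappa
 \text{ for some }z\in\HH\}.
\]
Its section at $\chi$ is denoted by $\cL_\chi\subset\RR$.

Let $\theta(x)=\prod_{k\ge0}(1-\fq^kx)(1-\fq^{k+1}/x)$, and
\[
 \sE(z,w)=\frac{z\,\theta(w/z)}{\theta(zw)},\quad
 \sK(z,w)=\partial_z\partial_w\log\sE(z,w),\quad
 G(z,w)=-\frac1{2\pi}\log\Bigl|\frac{\sE(z,w)}{\sE(z,\bar w)}\Bigr| .
\]
Thus $\sK$ is the annular kernel of \cite{Li}. From
$\theta(\fq x)=\theta(1/x)=-\theta(x)/x$ we get
\begin{equation}\label{e:Esym}
 \sE(w,z)=-\sE(z,w),\qquad \sE(1/z,w)=1/\sE(z,w),\qquad
 \sE(\fq z,w)=w^2\sE(z,w).
\end{equation}
So $G(\cdot,w)$ vanishes on $\RR$ and is invariant under reflection in the
circles $|z|=1$ and $|z|=v$. Hence $G$ is the Green function of
\[
 \mathbb A=\{z\in\HH: v\le|z|\le1\}
\]
with Neumann conditions on the arcs and Dirichlet conditions on the real
segments. The \emph{mixed Gaussian free field} $\Xi$ is the centered Gaussian
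field on $\mathbb A$ with covariance $G$.

\subsection{Main Results}

\begin{theorem}[Liquid region]\label{t:liquid}
Suppose Assumption~\ref{a:main} holds. For $(\chi,\kappa)\in\cL$, the equation
$U_\chi(z)=\kappa$ has exactly one root $\zeta(\chi,\kappa)$ in $\HH$. The set
$\cL$ is relatively open in $[0,1]\times\RR$, and $\zeta:\cL\to\mathbb A$ is a
locally bi-Lipschitz homeomorphism. It sends $\{\chi=0\}$ to $\{|z|=1\}$ and
$\{\chi=1\}$ to $\{|z|=v\}$. If $(m,y)/N\to P\in\cL$, then the probability that
$y\in\{\lambda^{(m)}_i-i\}_{i\geq1}$ tends to $\varrho(P):=\frac1\pi\arg\zeta(P)$.
\end{theorem}

We write $G(P,P')$ for $G(\zeta(P),\zeta(P'))$ and put
\[
 \cE(\varphi,\varphi')=\frac1\pi\iint G(P,P')\,\varphi(dP)\,\varphi'(dP'),
 \qquad \cE(\varphi)=\cE(\varphi,\varphi).
\]
A \emph{test sequence} is a weakly convergent sequence $\varphi_N\to\varphi$ of
signed measures on the points $p/N$, supported in a fixed compact subset of
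$\cL$, such that $|\varphi_N|$ gives mass at most $Cr$ to each disc of radius
$r\ge1/N$. Discretized bounded densities on the plane, on a column or on a free
boundary are examples. Put
$\langle\bar h,\varphi_N\rangle=\sum_p\bar h(p)\varphi_N(\{p/N\})$.

\begin{theorem}[Gaussian free field]\label{t:gff}
Suppose Assumption~\ref{a:main} holds.
\begin{enumerate}
\item For finitely many test sequences, the variables
$\langle\bar h,\varphi_N\rangle$ converge jointly, in law and with second
moments, to a centered Gaussian vector with covariance $\cE$.
\item Let $\mathbf h_N(\chi,\kappa)=\bar h(\lfloor N\chi\rfloor,\lfloor
N\kappa\rfloor)$ on $[0,1]\times\RR$, extended by zero. Let
$\phi\in C_c^\infty(\RR^2)$ have support meeting $[0,1]\times\RR$ only within
$\cL$. For every $\alpha>0$, $\sqrt\pi\,\phi\,\mathbf h_N$ converges in law to
$\phi\cdot(\Xi\circ\zeta)$ in $H^{-\alpha}(\RR^2)$.
\item Let $m/N\to\chi\in[0,1]$, and let $\varphi\in H^{-1/2}(\RR)$ have compact
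support in $\cL_\chi$. Part (1) remains true for the pairing of $\varphi$ with
the linear interpolation of $\kappa\mapsto\bar h(m,N\kappa)$.
\end{enumerate}
\end{theorem}

On a column, $G$ is a positive multiple of $-\log|\kappa-\kappa'|$ plus a smooth
function. So the limiting variance in (3) is finite only for
$\varphi\in H^{-1/2}$.

\begin{theorem}[Whole columns]\label{t:global}
Suppose Assumptions~\ref{a:main} and~\ref{a:unif} hold. For $m/N\to\chi\in(0,1)$
and continuous $\varphi$ with $|\varphi(\kappa)|\le Ce^{C|\kappa|}$, put
\[
 X_m(\varphi)=\frac1N\sum_{y\in\ZZ}\varphi(y/N)\,\bar h(m,y).
\]
Finitely many such variables converge jointly, in law and with second moments,
to a centered Gaussian vector. Its covariance is $\cE$, evaluated on the
measures $\varphi(\kappa)\,d\kappa$ on $\{\chi\}\times\cL_\chi$. For the
functions $e^{s\kappa}$ at $\chi$ and $e^{s'\kappa}$ at $\chi'\ge\chi$, with
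$s,s'\in\RR\setminus\{0\}$, this covariance equals
\begin{equation}\label{e:lap}
 \frac1{ss'(2\pi\ii)^2}\oint_{\cC}\oint_{\cC'}
 e^{sU_\chi(z)+s'U_{\chi'}(w)}\,\sK(z,w)\,dw\,dz .
\end{equation}
The contours lie in $v<|z|<1$, each separates the inner from the outer
singularities of its function $U$, and $\cC$ surrounds $\cC'$.
\end{theorem}

\begin{remark}\label{r:Li}
After a linear change of coordinates, the periodicity and admissibility
hypotheses of \cite{Li} imply Assumptions~\ref{a:main} and~\ref{a:unif}. Formula
\eqref{e:lap} then gives the covariance in \cite[Theorem~2.15]{Li}, with
$S_\chi=e^{-nU_\chi}$ for period $n$. The product $S_\chi$ displayed in
\cite[Section~4]{Li} corresponds instead to \eqref{e:U} with the superscripts of
the last two terms interchanged. The one-body factors of the exact moment
formula in \cite{Li} agree with ours, so the difference arises in passing to
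the limit.

The interchanged formula cannot hold in general. If all $b_i=1$, it has no inner
singularities and predicts an empty limit shape. Differentiating \eqref{e:Z} in
the weights shows that $\EE|\lambda^{(m)}|$ is then of order $N^2$.
\end{remark}

\section{Moment Formula for Height Function}\label{s:mom}

\subsection{Unfolding}

Put $H_i(z)=(1-a_ix_iz^{b_i})^{-a_i}$. Extend the columns to all $i\in\ZZ$ by
the rules $H_{1-i}(z)=H_i(1/z)$ and $H_{i+2N}(z)=H_i(z/\fq)$. For
$p=(m,y)\in\ZZ^2$ let
\[
 F_m=\prod_{i\le m,\ b_i=1}H_i\Big/\prod_{i>m,\ b_i=-1}H_i,
 \qquad f_p(z)=F_m(z)z^{-y}.
\]
Then
\begin{equation}\label{e:Fsym}
 F_m=H_mF_{m-1},\qquad F_{-m}(z)=1/F_m(1/z),\qquad F_{m+2N}(z)=F_m(z/\fq).
\end{equation}
Call $s_i=a_ix_i^{-b_i}$ an \emph{outer point} of column $m$ if $i\le m$ and
$b_i=1$, and an \emph{inner point} if $i>m$ and $b_i=-1$. The poles of $F_m$ are
the positive outer and the negative inner points. The other points are zeros.

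Let $0\le m\le N$. By \eqref{e:adm}, inner points have modulus less than $1$,
outer points have modulus greater than $v$, and on each half-axis the inner
points are closer to $0$ than the outer ones. A \emph{contour for column $m$}
is a positively oriented Jordan curve in $v<|z|<1$ that separates $0$ and the
inner points from the outer points. We take it symmetric about $\RR$ and meeting
$\RR$ at two points $-r_-<0<r_+$. As $m$ grows, the set of inner points shrinks.
So any weakly increasing list of columns has contours each surrounding the next.
Inverting a contour, or multiplying it by $\fq^k$, gives a separating curve for
column $-m$ or $m+2Nk$.

\subsection{Fermionic correlations}

We use the infinite wedge space \cite{Oko}, with the particles of $\lambda$ at
the sites $\lambda_i-i$. Let $\psi_k,\psi_k^*$ create and annihilate a particle
at $k$, and put
\[
 \psi^{1}(z)=\psi(z)=\sum_k\psi_kz^k,\qquad
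 \psi^{-1}(w)=\psi^*(w)=\sum_k\psi^*_kw^{-k-1}.
\]
For a specialization $\rho$, let
$\langle\lambda|\Gamma_+(\rho)|\lambda'\rangle
=\langle\lambda'|\Gamma_-(\rho)|\lambda\rangle=s_{\lambda'/\lambda}(\rho)$.
Let $\Gamma_i$ be the transfer operator of column $i$. It is
$\Gamma_{b_i}(\rho)$ with $p_n(\rho)=a_i^{n-1}x_i^n$. Write $\ve[z]$ for the
specialization $p_n=\ve z^n$. We need three known facts.

First, $\Gamma_i\psi^\ve(z)=H_i(z)^\ve\psi^\ve(z)\Gamma_i$. Second,
$\psi^\ve(z)$ maps charge $c$ to charge $c+\ve$, and acts on partitions as
$z^{\ve c}\Gamma_-(\ve[z])\Gamma_+(-\ve[1/z])$. See \cite{Oko} for both. Third,
by \cite[Section~5.3]{BCC} and \cite[Proposition~2.1]{BBNV},
\begin{multline}\label{e:Z}
 \sum_{\lambda,\lambda'}v^{|\lambda'|}\langle\lambda|
 \Gamma_+(\rho_1^+)\Gamma_-(\rho_1^-)\cdots\Gamma_+(\rho_r^+)\Gamma_-(\rho_r^-)
 |\lambda'\rangle\\
 =\prod_{k\le l}H(\rho_k^+;\rho_l^-)\prod_{n\ge1}
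 \frac{\widetilde H(v^n\rho^+)\widetilde H(v^{n-1}\rho^-)H(\fq^n\rho^+;\rho^-)}
 {1-v^n}.
\end{multline}
Here $\rho^\pm=\bigcup_k\rho_k^\pm$,
$H(\rho;\rho')=\sum_\lambda s_\lambda(\rho)s_\lambda(\rho')$ and
$\widetilde H(\rho)=\sum_\lambda s_\lambda(\rho)$.

For variables $\xi_i$ carrying labels $\ve_i=\pm1$, define
\[
 \cZ(\xi_1,\dots,\xi_{2n})=\prod_i\omega(\ve_i\xi_i)
 \prod_{i<j}\sE(\xi_i,\xi_j)^{\ve_i\ve_j},\qquad
 \omega(z)=\prod_{k\ge1}\frac{1-\fq^k}{(1-v^{k-1}z)(1+v^k/z)}.
\]
This function is antisymmetric in the labelled variables. The following lemma is
the generating-function form of the correlation formula of \cite{BBNV}.

\begin{lemma}\label{l:ferm}
Let $\sum\ve_i=0$. Insert $\psi^{\ve_1}(\xi_1),\dots,\psi^{\ve_{2n}}(\xi_{2n})$,
in this order, at columns $m_1\le\dots\le m_{2n}$ of the operator expression for
$Z$. The result, divided by $Z$, is
\[
 \cZ(\xi_1,\dots,\xi_{2n})\prod_iF_{m_i}(\xi_i)^{\ve_i}.
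\]
This is an identity of formal power series in $v$ and the weights, with
coefficients expanded in $1>|\xi_1|>\dots>|\xi_{2n}|$.
\end{lemma}

\begin{proof}
By the second fact, the result is $\prod_{i<j}\xi_i^{\ve_i\ve_j}$ times
\eqref{e:Z} with $\ve_i[\xi_i]$ added to $\rho^-$ and $-\ve_i[1/\xi_i]$ added to
$\rho^+$. Expand it using
\begin{gather*}
 \widetilde H(\rho\cup\rho')=\widetilde H(\rho)\widetilde H(\rho')H(\rho;\rho'),\\
 H(\ve[x];\ve'[x'])=(1-xx')^{-\ve\ve'},\qquad
 \widetilde H(\ve[x])=(1-\ve x)^{-1}.
\end{gather*}
The factors without any $\xi_i$ give $Z$. Those coupling $\xi_i$ to the weights
give $F_{m_i}(\xi_i)^{\ve_i}$, and those in $\xi_i$ alone give
$\omega(\ve_i\xi_i)$. Those coupling $\xi_i$ to $\xi_j$ give
$(\theta(\xi_j/\xi_i)/\theta(\xi_i\xi_j))^{\ve_i\ve_j}$.
\end{proof}

We only use insertions that represent integrable functions of the partitions.
For these, coefficient extraction may be carried out at the actual parameters,
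by integrating over nested contours for the columns $m_i$. Indeed, multiply $v$
and all weights by $\alpha\in(0,1]$. As $\alpha$ decreases, inner singularities
move inward and outer ones do not, so one system of contours serves for all
$\alpha$. The identity holds for small $\alpha$. Both sides are analytic on
$(0,1)$ and continuous at $1$.

From now on, variables $z_i$ have label $1$ and variables $w_i$ have label $-1$.
Then
\begin{equation}\label{e:Lambda}
 \cZ(z_1,w_1,\dots,z_n,w_n)=\prod_i\cZ(z_i,w_i)\prod_{i<j}\Lambda_{ij},\qquad
 \Lambda_{ij}=\frac{\sE(z_i,z_j)\sE(w_i,w_j)}{\sE(z_i,w_j)\sE(w_i,z_j)} .
\end{equation}
The residue of $\cZ(z,w)$ at $z=w$ is $1$, since
$\omega(z)\omega(-z)\theta(z^2)=\prod_k(1-\fq^k)^2$. The function
$\Lambda_{ij}-1$ is divisible by $(z_i-w_i)(z_j-w_j)$. The quotient equals
$\sK(z_i,z_j)$ at $w_i=z_i$, $w_j=z_j$.

\subsection{Increments of the height}

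An \emph{edge} $e=(p_-,p_+)$ is either vertical, from $(m,y+1)$ to $(m,y)$, or
horizontal, from $(m-1,y)$ to $(m,y)$. Write $\nabla_eg=g(p_+)-g(p_-)$ and
$\eta_e=\nabla_eh$. Up to a sign depending only on $e$, the variable $\eta_e$ is
an indicator. Put
\[
 R_e(z,w)=\frac1{z-w}\Bigl(\frac{f_{p_+}(z)}{f_{p_+}(w)}
 -\frac{f_{p_-}(z)}{f_{p_-}(w)}\Bigr).
\]
The height is represented by
\[
 \hat h_y=\sum_{k\ge y}\psi_k\psi_k^*
 =\oint\!\!\oint_{|w|<|z|}\frac{(w/z)^y}{z-w}\,\psi(z)\psi^*(w)
 \frac{dz\,dw}{(2\pi\ii)^2}.
\]
A horizontal increment replaces $\Gamma_m$ by $[\Gamma_m,\hat h_y]$. This
multiplies the integrand by $H_m(z)/H_m(w)-1$, which cancels the pole. With
$x=x_m$ we obtain the following table; the operators are the edge operators of
\cite{BBCCR}.
\[
\begin{array}{c|c|c}
 \text{edge}&R_e(z,w)&\text{operator}\\\hline
 \text{vertical}&f_{m,y+1}(z)/f_{m,y}(w)&\psi_y\psi_y^*\\
 (L,+)&x\,f_{m,y}(z)/f_{m-1,y}(w)&-x\,\psi_y^*\Gamma_m\psi_{y-1}\\
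 (L,-)&-x\,f_{m,y+1}(z)/f_{m-1,y-1}(w)&x\,\psi_{y-1}^*\Gamma_m\psi_y\\
 (R,+)&x\,f_{m-1,y}(z)/f_{m,y}(w)&x\,\psi_{y-1}\Gamma_m\psi_y^*\\
 (R,-)&-x\,f_{m-1,y+1}(z)/f_{m,y-1}(w)&-x\,\psi_y\Gamma_m\psi_{y-1}^*
\end{array}
\]
Let $\rho_n(e_1,\dots,e_n)$ be $\EE\prod\eta_{e_i}$ for distinct edges, and $0$
otherwise.

\begin{proposition}\label{p:corr}
With contours nested in the order in which the fermions occur,
\begin{equation}\label{e:rho}
 \rho_n(e_1,\dots,e_n)=\oint\!\cdots\!\oint\cZ(z_1,w_1,\dots,z_n,w_n)
 \prod_{i=1}^nR_{e_i}(z_i,w_i)\frac{dz_i\,dw_i}{(2\pi\ii)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\phi\Gamma_m\phi'$ is the operator of an edge at level $y$, and
let $y'\ne y$. The sites $y-1,y$ lie on the same side of the cut defining
$\hat h_{y'}$. Hence
$[\phi\Gamma_m\phi',\hat h_{y'}]=\phi[\Gamma_m,\hat h_{y'}]\phi'$. So distinct
horizontal edges in one column are represented by nested pairs
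$\phi_1\phi_2\cdots\Gamma_m\cdots\phi_2'\phi_1'$. Distinct vertical edges in one
column are likewise represented by
$\psi_{k_1}\psi_{k_2}\cdots\psi^*_{k_2}\psi^*_{k_1}$. These strings vanish when
an edge is repeated. Now apply Lemma~\ref{l:ferm} and the antisymmetry of $\cZ$.
\end{proof}

\subsection{Pfaffian form}

Following \cite{BBNV}, we mix over vertical shifts. For $|t|=1$ put
\[
 \vartheta(t)=\sum_{d\in\ZZ}\fq^{d^2}t^{2d},\qquad
 \mathsf p_t(d)=\frac{\fq^{d^2}t^{2d}}{\vartheta(t)},\qquad
 \Theta_t(X)=\sum_d\mathsf p_t(d)X^{2d}.
\]
The triple product formula gives $\vartheta(t)>0$. Let $\EE_t$ be the complex
expectation under which the configuration is shifted up by $2d$ with weight
$\mathsf p_t(d)$. With $dt$ the normalized Haar measure,
\begin{equation}\label{e:unshift}
 \EE=\int\vartheta(t)\,\EE_t\,dt .
\end{equation}
Under $\EE_t$, formula \eqref{e:rho} acquires the factor
$\Theta_t(\prod z_i/w_i)$. The next identity is a case of Okada's elliptic
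Pfaffian \cite{Oka}.

\begin{lemma}\label{l:pf}
$\displaystyle \cZ(\xi_1,\dots,\xi_{2n})\,\Theta_t\Bigl(\prod\xi_i^{\ve_i}\Bigr)
=\Pf\bigl[\cZ(\xi_i,\xi_j)\,\Theta_t(\xi_i^{\ve_i}\xi_j^{\ve_j})\bigr]_{i,j}$.
\end{lemma}

\begin{proof}
Put $X_i=\xi_i^{\ve_i}$. By \eqref{e:Esym}, the claim is
\[
 \Theta_t\Bigl(\prod X_i\Bigr)\prod_{i<j}\sE(X_i,X_j)
 =\Pf[\sE(X_i,X_j)\Theta_t(X_iX_j)].
\]
Let $n\ge2$ and argue by induction. Under $X_1\mapsto\fq X_1$, both sides are
multiplied by $\fq^{-1}(tX_1)^{-2}$. Their residues at $X_1=1/X_j$ agree, by
\eqref{e:Esym} and the induction hypothesis. The difference is thus holomorphic
on $\CC^*$. Unless it vanishes identically, it has two zeros modulo $\fq^\ZZ$.
It vanishes at the $2n-1\ge3$ points $X_1=X_j$, so it is zero.
\end{proof}

So the $\EE_t$-correlation functions are Pfaffians of double integrals. For
$n\ge2$, the truncated correlation function $\rho^T_{n,t}$ is the sum over those
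pairings that link the $n$ edges into one cycle. Let $\cT_{n,t}$ be the
corresponding part of the Pfaffian in Lemma~\ref{l:pf}. For $n=1$ we put
\[
 \rho^T_{1,t}(e)=\EE_t\eta_e-\EE\eta_e,\qquad
 \cT_{1,t}=\cZ(z,w)(\Theta_t(z/w)-1).
\]
In each case $\rho^T_{n,t}$ is \eqref{e:rho} with $\cZ$ replaced by $\cT_{n,t}$.
Let $c_n(t)$ be the $n$th cumulant of $2d$ under $\mathsf p_t$.

\begin{lemma}\label{l:diag}
$\displaystyle\cT_{n,t}(z_1,z_1,\dots,z_n,z_n)
=\mathbf 1_{n=2}\,\sK(z_1,z_2)+\frac{c_n(t)}{z_1\cdots z_n}$.
\end{lemma}

\begin{proof}
The case $n=1$ is immediate. For $n\ge2$, put $\delta_i=z_i-w_i$ and
$M=\Theta_t(\prod z_i/w_i)\prod_{i<j}\Lambda_{ij}$. Setting $\delta_i=0$ deletes
the $i$th pair from $M$. By \eqref{e:Lambda}, $\cT_{n,t}/\prod\cZ(z_i,w_i)$ is the
connected part of $M$, obtained by M\"obius inversion over set partitions. This
part vanishes when some $\delta_i=0$. Its coefficient of
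$\delta_1\cdots\delta_n$ is $\partial_{\delta_1}\cdots\partial_{\delta_n}\log M$
at $\delta=0$, which is the stated expression.
\end{proof}

\section{Asymptotics}\label{s:as}

Assumption~\ref{a:main} is in force from now on.

\subsection{Critical points}

Put $S_p=\frac1N\log f_p$ and $U^N_m=\frac1NzF_m'/F_m$, so that
$zS_p'=U_m^N-y/N$. Up to a real constant,
\begin{equation}\label{e:nev}
 U^N_m(z)=\int\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\nu(ds),\qquad
 \nu=\frac1N\sum_{\text{outer}}|s_i|\delta_{s_i}
 -\frac1N\sum_{\text{inner}}|s_i|\delta_{s_i}.
\end{equation}
If $m/N\to\chi\in\RR$, then $U_m^N$ converges locally uniformly off $\RR$. The
limit $U_\chi$ is \eqref{e:U} for $\chi\in[0,1]$. It has the form \eqref{e:nev},
with a limiting signed measure $\nu$ such that
$\int(1+s^2)^{-1}|\nu|(ds)<\infty$.

Let $r_\pm$ be subsequential limits of the crossing points of separating
curves, and put $\Pi(s)=(s-r_+)(s+r_-)$. Then $\Pi\nu\ge0$. Also $\Pi\nu\ne0$,
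because the remote images of the columns carry mass.

The next lemma is an elementary case of the factorization of generalized
Nevanlinna functions \cite{DLLS}.

\begin{lemma}\label{l:fact}
Let $U_\chi(\zeta)=\kappa\in\RR$ with $\zeta\in\HH$, and put
$Q(z)=(z-\zeta)(z-\bar\zeta)$. Then $U_\chi-\kappa=Q\cN/\Pi$, where $\cN$ is
holomorphic with $\Im\cN>0$ on $\HH$. In particular, $\zeta$ is the only root in
$\HH$, and it is simple.
\end{lemma}

\begin{proof}
Taking divided differences at $\zeta,\bar\zeta$, and then at
$z,\zeta,\bar\zeta$, gives
\[
 \int\frac{\nu(ds)}{Q(s)}=0,\qquad
 \cN(z)=\int\frac{\Pi(z)}{s-z}\,\frac{\nu(ds)}{Q(s)}.
\]
Since $\Im\frac{\Pi(z)}{s-z}=\Im z\,\bigl(\frac{\Pi(s)}{|s-z|^2}-1\bigr)$, we get
$\Im\cN(z)=\Im z\int\frac{\Pi(s)\nu(ds)}{|s-z|^2Q(s)}>0$.
\end{proof}

Let $\widehat\cL\subset\RR^2$ be the set of $(\chi,\kappa)$, $\chi\in\RR$, for
which a root exists. By Hurwitz's theorem, $\widehat\cL$ is open and $\zeta$ is
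continuous on it. From \eqref{e:nev},
\begin{equation}\label{e:mono}
 \Im\bigl(U_m^N(z)-U^N_{m-1}(z)\bigr)=\frac{|s_m|\Im z}{N|s_m-z|^2}.
\end{equation}
So $\Im U_\chi(z)$ is continuous and strictly increasing in $\chi$.

At column $0$, the inner points $s$ pair off with the outer points $1/s$. In
$\Im U_0^N(z)$, such a pair contributes
\begin{equation}\label{e:pair}
 \frac{|s|\Im z}N\Bigl(\frac1{|1-sz|^2}-\frac1{|z-s|^2}\Bigr)
 =\frac{|s|\Im z}N\,\frac{(1-s^2)(|z|^2-1)}{|1-sz|^2|z-s|^2}.
\end{equation}
Hence $\Im U_0(z)$ has the sign of $|z|-1$ on $\HH$. In the same way,
$\Im U_1(z)$ has the sign of $|z|-v$. Therefore $z\in\HH$ satisfies
$\Im U_\chi(z)=0$ for some $\chi\in[0,1]$ if and only if $z\in\mathbb A$. This
$\chi$ is unique, and it is $0$ or $1$ exactly on the respective arcs. Thus
$\zeta:\cL\to\mathbb A$ is a continuous bijection.

Let $p/N$ range over a compact subset of $\widehat\cL$, with $N$ large. Then
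$S_p'$ has a simple zero $\zeta_p=\zeta(p/N)+o(1)$. The quantities $\zeta_p$ and
$S_p''(\zeta_p)$ are uniformly Lipschitz in $p/N$, and the latter stays away
from $0$. By \eqref{e:mono},
\begin{equation}\label{e:bilip}
 c|p-p'|\le N|\zeta_p-\zeta_{p'}|\le C|p-p'|.
\end{equation}
The same argument applies to $\zeta$. This proves Theorem~\ref{t:liquid}, apart
from its last sentence.

Put $\hat f_p=f_p/|f_p(\zeta_p)|$. By \eqref{e:Fsym},
$\zeta_{(-m,y)}=1/\bar\zeta_{(m,y)}$ and
$\zeta_{(m+2N,y)}=\fq\,\zeta_{(m,y)}$.

\subsection{Descent contours}

\begin{lemma}\label{l:cont}
Let $p/N\to P\in\widehat\cL$, and let the crossing points $r_\pm$ converge. For
large $N$ there are polygonal Jordan curves $\cD,\cA$, symmetric about $\RR$ and
convergent as $N\to\infty$, with the following properties.
\begin{enumerate}
\item $\cD$ meets $\RR$ once in $(0,r_+)$ and once in $(-\infty,-r_-)$, while
$\cA$ meets it once in $(r_+,\infty)$ and once in $(-r_-,0)$.
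\item Both curves pass through $\zeta_p$. In the closed upper half-plane,
$|\hat f_p(z)|\le e^{-cN|z-\zeta_p|^2}$ on $\cD$ and
$|\hat f_p(z)|\ge e^{cN|z-\zeta_p|^2}$ on $\cA$.
\item Let $\tau$ be the square root of $-1/S_p''(\zeta_p)$ in the descent sector
through which the positively oriented curve $\cD$ leaves $\zeta_p$. Then $\cA$
leaves through the ascent sector containing $\ii\tau$.
\end{enumerate}
The conclusions persist under small perturbations of the limiting polygons that
keep $\zeta(P)$ on them.
\end{lemma}

\begin{proof}
Let $S$ be the limit action, so that $S'=(U_\chi-\kappa)/z$. By
Lemma~\ref{l:fact},
\[
 dS=\cN\,dS_0,\qquad S_0'(z)=\frac{Q(z)}{z\,\Pi(z)} .
\]
The function $\Re S_0$ is a real linear combination of $\log|z|$, $\log|z-r_+|$
and $\log|z+r_-|$. It tends to $+\infty$ at $0$ and $\infty$, and to $-\infty$
at $r_+$ and $-r_-$. Its only critical points are $\zeta,\bar\zeta$, and it is
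strictly monotone on each of
\[
 I_1=(-\infty,-r_-),\quad I_2=(-r_-,0),\quad I_3=(0,r_+),\quad I_4=(r_+,\infty).
\]
Four level arcs of $\Re S_0$ leave $\zeta$ at right angles. By the maximum
principle they cannot close up in $\HH$. So, in counterclockwise order, they land
orthogonally on $I_1,I_2,I_3,I_4$.

Along each arc $dS_0=\pm\ii|dS_0|$ with a constant sign, and then
$d\Re S=\mp\Im\cN\,|dS_0|$. The sign can be read off at the landing point. We
have $S_0'<0$ on $I_1\cup I_3$ and $S_0'>0$ on $I_2\cup I_4$. Hence $\Re S$
strictly decreases along the first and third arcs, and strictly increases along
the other two. Since $\Im\cN(\zeta)>0$, the change is quadratic near $\zeta$.

Cut the arcs at a small height $\eta$, approximate them by polygons that are
straight near $\zeta$, and translate these by $\zeta_p-\zeta$. On this part, (2)
follows from Taylor's formula and locally uniform convergence. Complete the
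polygons by vertical segments down to $\RR$.

The vertical segments of $\cD$ stay at a fixed distance from $0$ and from the
poles of $F_m$. For a real zero $s$, the distance $|z-s|$ increases with
$\Im z$. The remote images contribute a summable series. Hence
$\partial_{\Im z}\Re S_p\ge-C$ on these segments, with $C$ independent of $N$
and $\eta$. So $\Re S_p$ gains at most $C\eta$ there, and (2) holds if $\eta$ is
small. For $\cA$, use $1/f_p$. Part (3) follows from the cyclic order of the
arcs.
\end{proof}

The possible pairs $(r_+,r_-)$ form a connected set, so the sign of $\tau$ does
not depend on their choice. Put
\[
 \tau(\zeta_p)=\tau,\quad \tau(\bar\zeta_p)=-\bar\tau,\qquad
 \tau'(\zeta_p)=\ii\tau,\quad \tau'(\bar\zeta_p)=-\overline{\ii\tau}.
\]

\subsection{Double integrals}

Each entry of the Pfaffian has two variables. When they have the same label, we
invert one of them and use \eqref{e:Esym} and \eqref{e:Fsym}. Up to
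normalization, every entry then takes the form
\begin{equation}\label{e:I}
 I=\oint_{\cC}\oint_{\cC'}\frac{\hat f_p(z)}{\hat f_{p'}(w)}\,g(z,w)
 \frac{dw\,dz}{(2\pi\ii)^2},\qquad
 g=\omega_1(z)\,\omega_2(w)\frac{\theta(zw)}{\theta(w/z)}\,g_0(z,w).
\end{equation}
Here $p=(m,y)$ and $p'=(m',y')$ with $|m|,|m'|\le N$, and $\cC,\cC'$ are contours
or inverted contours for these columns. Accordingly, $\omega_1(z)$ is $\omega(z)$
or $\omega(-1/z)$, and $\omega_2(w)$ is $\omega(-w)$ or $\omega(1/w)$. The
function $g_0$ is holomorphic on $(\CC^*)^2$ and lies in a fixed compact family.

Put $p'_k=(m'+2Nk,y')$. The curves $\cC$ and $\fq^k\cC'$ are nested. If their
column indices differ, the one with the smaller index is outside.

\begin{lemma}\label{l:double}
The following hold uniformly for $p/N,p'/N$ in a compact subset of
$\widehat\cL$.
\begin{enumerate}
\item $|I|\le C/(1+\min_k|p-p'_k|)$.
\item Fix $\delta>0$. Suppose that $|p-p_k'|\ge\delta N$ for each $k$ such that
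$g$ has a pole along $z=\fq^kw$. Then
\[
 I=-\frac1{2\pi N}\sum_{z=\zeta_p,\bar\zeta_p}\ \sum_{w=\zeta_{p'},\bar\zeta_{p'}}
 \tau(z)\tau'(w)\frac{\hat f_p(z)}{\hat f_{p'}(w)}\,g(z,w)+o(1/N).
\]
\item Suppose that $p=p'$, that neither contour is inverted, and that $\cC$
surrounds $\cC'$. Then
$I=\frac1{2\pi\ii}\int_{\bar\zeta_p}^{\zeta_p}
\operatorname{Res}_{z=w}g\,dw+o(1)$, along an arc crossing the positive axis.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences on which $p/N\to P$, $p'/N\to P'$, and
the crossing points converge. Take $\cD$ for $p$ and $\cA$ for $p'$ from
Lemma~\ref{l:cont}. Put $\cA_k=\fq^k\cA$ and $\cC_k'=\fq^k\cC'$, and let
$P'_k=\lim p'_k/N$. After a perturbation, the limits of $\cD$ and $\cA_k$ meet
transversally, at finitely many nonreal points.

\emph{Step 1: residues.} The poles of $\omega_1$ lie in
$(-r_-,0)\cup(r_+,\infty)$, like those of $f_p$. The poles of $\omega_2$ lie on
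the same intervals as those of $1/f_{p'}$. Deform $\cC'$ to $\cA$, and then $\cC$
to $\cD$. Only the poles $z=\fq^kw$ are crossed, for finitely many $k$.

The $k$th residue is the integral of $g_k(z)\hat f_p(z)/\hat f_{p'_k}(z)$, where
$g_k$ comes from the residue of $g$. The chain of integration consists of the
part of $\cC$ between $\cC'_k$ and $\cA_k$, and the part of $\cA_k$ between
$\cC$ and $\cD$. Its boundary is $\cD\cap\cA_k$, with opposite signs at
conjugate points.

Suppose that $\cC$ surrounds $\cC_k'$. On the negative axis, $\cC$ moves outward
and $\cC'_k$ moves inward, so the chain avoids that half-axis. We claim that the
integrand is holomorphic off it. The ratio $\hat f_p/\hat f_{p'_k}$ is a constant
times
\begin{equation}\label{e:ratio}
 z^{y'-y}\prod_{m<i\le m'+2Nk}H_i(z)^{-1},
\end{equation}
which has no positive pole. The poles of $\omega_1(z)$ and $\omega_2(\fq^{-k}z)$
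are simple and lie in $\pm v^\ZZ$, where $\theta(\fq^{-k}z^2)$ vanishes. The two
functions have no common positive pole, because those of the first are outside
$\cC$ and those of the second are inside $\cC_k'$. This proves the claim.

The residue is therefore a signed sum, over $z_*\in\cD\cap\cA_k\cap\HH$, of
integrals from $\bar z_*$ to $z_*$ across the positive axis. Each
$|H_i(re^{\ii\alpha})|$ decreases in $\alpha\in(0,\pi)$. So the modulus of
\eqref{e:ratio} does not increase as we move from $z_*$ along a circle to the
positive axis. If instead $\cC'_k$ surrounds $\cC$, the same holds with the two
half-axes exchanged.

\emph{Step 2: bounds on the residues.} By Lemma~\ref{l:cont}(2), we have
$|\hat f_p/\hat f_{p'_k}|(z_*)\le1$. This ratio is exponentially small unless
$P=P'_k$ and $z_*\to\zeta(P)$. Consider that case, and put
$\Delta=|m-m'-2Nk|$. Fix a large constant $M$.

If $|y-y'|\le M\Delta$, then along an initial piece of the circle of fixed
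length, the logarithm of the modulus decreases at rate at least $c\Delta$.
Otherwise, first move a fixed distance radially, in the direction in which
$|z|^{y'-y}$ decreases. The rate is then at least
$|y-y'|-C\Delta\ge|y-y'|/2$. Afterwards follow a circle. In both cases the
residue is $O(1/(1+|p-p'_k|))$.

\emph{Step 3: the integral over $\cD\times\cA$.} By transversality, $|g|$ is
uniformly integrable there. So only small neighbourhoods of the four pairs of
saddle points matter. Where $g$ is regular, Laplace's method gives the terms in
(2). If $P=P'_k$, the pair $(\zeta_p,\zeta_{p'})$ contributes at most
\[
 C\iint_{\RR^2}\frac{e^{-cN(s^2+s'^2)}\,ds\,ds'}
 {|\zeta_p-\zeta_{p'_k}+s\,d_1-s'd_2|}
 \le\frac{C}{N|\zeta_p-\zeta_{p'_k}|+\sqrt N},
\]
where $d_1,d_2$ are the two transversal directions. The conjugate pair is
similar. With \eqref{e:bilip}, this proves (1) and (2).

For (3), take $\cC'$ very close to $\cC$, and build $\cD,\cA$ from the same
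$r_\pm$. They meet only at $\zeta_p,\bar\zeta_p$. Near the positive axis $z$
crosses $w$ from outside to inside, which gives the stated residue. Everything
else is $O(N^{-1/2})$.
\end{proof}

Part (3) with $g=\cZ(z,w)/z$ gives $\EE\eta_e\to\varrho$ for vertical edges.
This completes the proof of Theorem~\ref{t:liquid}.

\subsection{Correlations of increments}

Put $\varrho_p=\frac1\pi\arg\zeta_p$ and
$\Upsilon_p=f_p(\zeta_p)/f_p(\bar\zeta_p)$, so that $|\Upsilon_p|=1$.

\begin{proposition}\label{p:incr}
Let $e_1/N,\dots,e_n/N$ lie in a compact subset of $\cL$. The following hold
uniformly in $t$.
\begin{enumerate}
\item $|\rho^T_{1,t}|\le C/N$. For $n\ge2$,
\[
 |\rho^T_{n,t}|\le C\sum_{\sigma}\prod_{i=1}^n(1+|e_i-e_{\sigma(i)}|)^{-1},
\]
where $\sigma$ runs over the $n$-cycles.
\item If the mutual distances of the edges are at least $\delta N$, then
\[
 \rho^T_{n,t}=c_n(t)\prod_i\nabla_{e_i}\varrho_p
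 +\frac{\mathbf 1_{n=2}}\pi\nabla_{e_1}\nabla_{e_2}G(\zeta_p,\zeta_{p'})
 +\mathrm{Osc}+o(N^{-n}).
\]
Here $\mathrm{Osc}$ is a sum of boundedly many terms
$N^{-n}\Psi\,\nabla_{e_i}\Upsilon^{\pm1}$, in which $\Psi$ is bounded and
uniformly Lipschitz in the position $e_i/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each edge contributes a normalizing factor $|f_q(\zeta_q)/f_{q'}(\zeta_{q'})|$
with $|q-q'|\le3$, and this factor is bounded. For two points of the strip
$0\le m\le N$, reflecting or translating one of them as in \eqref{e:Fsym} does
not decrease their distance. So (1) follows from Lemma~\ref{l:double}. For
$n=1$, use that $\cT_{1,t}$ has no pole at $z=w$.

For (2), apply Lemma~\ref{l:double}(2) to every entry. Laplace's approximation
is invariant under inversion of a variable. Moving the evaluation point to
$\zeta=\zeta_{p_-}$ costs a factor $1+O(1/N)$. Up to $o(N^{-n})$, we thus obtain
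$\rho^T_{n,t}$ by evaluating $\cT_{n,t}$ at $z_i,w_i\in\{\zeta,\bar\zeta\}$, with
the weight $-\tau(z_i)\tau'(w_i)R_{e_i}(z_i,w_i)/(2\pi N)$ for the $i$th edge.

We have $\tau(\zeta)\tau'(\zeta)=-\ii/S''(\zeta)$ and
\[
 R_e(\zeta,\zeta)=N\nabla_eS_p'(\zeta)=-NS''(\zeta)\nabla_e\zeta_p+O(1/N).
\]
So the weight of $(\zeta,\zeta)$ is $\nabla_e\zeta_p/(2\pi\ii)+O(N^{-2})$, and
that of $(\bar\zeta,\bar\zeta)$ is its conjugate. By Lemma~\ref{l:diag}, the terms
using only these choices give the first two terms in (2). Here we use
\begin{equation}\label{e:KG}
 \frac1{(2\pi\ii)^2}\int_{\bar\zeta}^{\zeta}\!\int_{\bar\zeta'}^{\zeta'}
 \sK(z,w)\,dw\,dz=\frac1\pi G(\zeta,\zeta').
\end{equation}
Finally, $\tau(\zeta)\tau'(\bar\zeta)=\ii/|S''(\zeta)|$ and
$R_e(\zeta,\bar\zeta)=\nabla_e\Upsilon/(\zeta-\bar\zeta)+O(1/N)$. The pair
$(\bar\zeta,\zeta)$ is similar. So every remaining term has the form stated for
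$\mathrm{Osc}$.
\end{proof}

Summation by parts shows that $\mathrm{Osc}$ gains a factor $1/N$ when $e_i$ is
summed along a straight lattice segment against a Lipschitz weight. It is
therefore negligible in all the sums below.

\section{The Gaussian Free Field}\label{s:gff}

\subsection{Differences of heights}

Fix a compact set $K\subset\cL$ and two distinct interior points $O,O'$ of $\cL$
outside $K$. Let $o,o'$ be lattice points with $o/N\to O$ and $o'/N\to O'$.

\begin{lemma}\label{l:cov}
For $p/N,p'/N\in K$, put $Y=h(p)-h(o)$ and $Y'=h(p')-h(o')$. Then
\[
 |\EE_tY-\EE Y|\le C,\qquad |\Cov_t(Y,Y')|\le C\log\frac{CN}{1+|p-p'|}.
\]
If $p/N\to P$ and $p'/N\to P'\ne P$, then
$\EE_tY-\EE Y\to c_1(t)(\varrho(P)-\varrho(O))$, and $\Cov_t(Y,Y')$ tends to
\[
 \cE(\delta_P-\delta_O,\delta_{P'}-\delta_{O'})
 +c_2(t)(\varrho(P)-\varrho(O))(\varrho(P')-\varrho(O')).
\]
\end{lemma}

\begin{proof}
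We may assume that $p/N\to P$ and $p'/N\to P'$. If $P\ne P'$, join $P$ to $O$ and
$P'$ to $O'$ by disjoint paths in $\cL$, made of finitely many horizontal and
vertical segments. This is possible by Theorem~\ref{t:liquid}. Write $Y,Y'$ as
sums of increments along lattice approximations of these paths, and apply
Proposition~\ref{p:incr}(2).

If $P=P'$, start the path of the higher point straight upward and that of the
other straight downward, each for $\delta N$ steps. Continue them to $o$ and $o'$
along fixed disjoint paths that avoid the limiting vertical segment. By
Proposition~\ref{p:incr}(1), the covariance is at most
\[
 C+C\sum_{0\le j,j'\le\delta N}(1+|p-p'|+j+j')^{-2}.
\]
This gives the logarithmic bound.
\end{proof}

By \eqref{e:unshift},
\begin{equation}\label{e:covunshift}
 \Cov(Y,Y')=\int\vartheta(t)
 \bigl[\Cov_t(Y,Y')+(\EE_tY-\EE Y)(\EE_tY'-\EE Y')\bigr]\,dt .
\end{equation}
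So the logarithmic bound holds for $\Cov$ as well. Note that
$\int\vartheta\,(c_2+c_1^2)\,dt=0$.

Let $\varphi_N$ be a test sequence of total mass zero, and put
$X=\langle h,\varphi_N\rangle$. We may subtract $h(o)$ or $h(o')$ from $h$ in
this pairing. The logarithm is uniformly integrable against
$|\varphi_N|\otimes|\varphi_N|$. Hence Lemma~\ref{l:cov} gives
\begin{equation}\label{e:zero}
\begin{gathered}
 \EE_tX-\EE X\to c_1(t)\langle\varrho,\varphi\rangle,\qquad
 \Var_tX\to\cE(\varphi)+c_2(t)\langle\varrho,\varphi\rangle^2,\\
 \Var X\to\cE(\varphi).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:clt}
Let $\mathbf g$ be a smooth vector field with compact support in the interior of
$\cL$. Put $g_e=\frac1N\mathbf g(p_-/N)\cdot(p_+-p_-)$ and
$X_{\mathbf g}=\sum_eg_e\eta_e$. Then $X_{\mathbf g}-\EE X_{\mathbf g}$ converges
in law to a centered Gaussian variable of variance $\cE(\dv\mathbf g)$.
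\end{lemma}

\begin{proof}
Summation by parts gives $X_{\mathbf g}=\langle h,\varphi_N\rangle$, for a test
sequence of mass zero with limit $\varphi=-\dv\mathbf g$. So \eqref{e:zero} gives
the first two $\EE_t$-cumulants.

Let $n\ge3$. Since the $\eta_e$ are signed indicators, the $n$th cumulant is
\[
 \sum_{e_1,\dots,e_n}g_{e_1}\cdots g_{e_n}\,\rho^T_{n,t}(e_1,\dots,e_n)
\]
plus sums over $k<n$ edges, with coefficients $O(N^{-n})$. The sum with $k=1$ is
$O(N^{2-n})$. Those with $2\le k<n$ are $O(N^{k-n}\log N)$, by
Proposition~\ref{p:incr}(1).

For $n\ge3$, the cyclic product $\prod_i|P_i-P_{\sigma(i)}|^{-1}$ is locally
integrable on $(\RR^2)^n$. So the tuples with two edges within distance
$2\delta N$ contribute an amount that tends to $0$ with $\delta$, uniformly in
$N$. Remove them with a Lipschitz cutoff and apply Proposition~\ref{p:incr}(2).
The cumulant tends to $c_n(t)\langle\varrho,\varphi\rangle^n$.

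Thus the $\EE_t$-moments of $X_{\mathbf g}-\EE X_{\mathbf g}$ converge, boundedly
in $t$, to
\[
 \sum_d\mathsf p_t(d)\,\EE\bigl(\xi+2d\langle\varrho,\varphi\rangle\bigr)^n,
\]
where $\xi$ is centered Gaussian with variance $\cE(\varphi)$. Integration against
$\vartheta(t)\,dt$ keeps only $d=0$.
\end{proof}

\subsection{The additive constant}

So far only differences of heights are controlled. The next lemma supplies the
missing information.

\begin{lemma}\label{l:pin}
Let $p=(0,y)$ and $p'=(N,y')$, with $p/N\to P\in\cL$ and $p'/N\to P'\in\cL$. Then
$\Cov(h(p),h(p'))\to\frac1\pi G(P,P')$.
\end{lemma}

\begin{proof}
As contours for column $0$ we may take circles just inside $|z|=1$. For column
$N$ we take circles just outside $|z|=v$. Lemma~\ref{l:ferm} and
\eqref{e:Lambda} give
\[
 \Cov(h(p),h(p'))=\oint\!\cdots\!\oint
 \frac{f_p(z_1)f_{p'}(z_2)}{f_p(w_1)f_{p'}(w_2)}\,
 \cZ(z_1,w_1)\cZ(z_2,w_2)\,g\prod_{i=1}^2\frac{dz_i\,dw_i}{(2\pi\ii)^2},
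\]
where $g=(\Lambda_{12}-1)/((z_1-w_1)(z_2-w_2))$. This function is holomorphic
near the torus $|z_1|=|w_1|=1$, $|z_2|=|w_2|=v$. Expand it in the monomials
$z_1^kw_1^l(z_2/v)^{k'}(w_2/v)^{l'}$. The coefficients decay geometrically and do
not depend on $N$. Each monomial gives a product of two double integrals.

The first integral is the expectation of $\psi_{y-k-1}\psi^*_{y+l}$ inserted at
column $0$. All partitions have boundary weight $1$ there, so this operator
multiplies the weight of each configuration by $0$ or $\pm1$. The integral thus
has modulus at most $1$. At column $N$, the corresponding operator multiplies the
weight by $0$ or $\pm v^{k'+l'+1}$. So the second integral has modulus at most
$v$.

By Lemma~\ref{l:double}(3), the first integral tends to
$\frac1{2\pi\ii}\int_{\bar\zeta(P)}^{\zeta(P)}z^{k+l}dz$, and similarly for the
second. By dominated convergence, the covariance tends to the double integral of
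$g(z,z,w,w)=\sK(z,w)$ in \eqref{e:KG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gff}]
(1) For small $\alpha,\alpha'>0$,
\[
 G(e^{\ii\alpha},e^{\ii\alpha'})
 =\frac1\pi\log\frac{\alpha+\alpha'}{|\alpha-\alpha'|}+O\bigl((\alpha+\alpha')^2\bigr).
\]
Let $\varphi^L$ be the probability measure on the left boundary under which
$\log\arg\zeta$ is uniform on $[-2T,-T]$. The formula gives
$\cE(\varphi^L)=O(1/T)$. Define $\varphi^R$ on the right boundary in the same way.
Discretize both measures, and let $X^L,X^R$ be their pairings with $\bar h$. By
\eqref{e:zero} and Lemma~\ref{l:pin},
\[
 \Var X^L+\Var X^R=\Var(X^L-X^R)+2\Cov(X^L,X^R)
 \to\cE(\varphi^L)+\cE(\varphi^R)=O(1/T).
\]

Now let $\varphi_N$ be any test sequence, with total masses $c_N\to c$. The
sequence $\varphi_N-c_N\varphi_N^L$ has mass zero. Contract its limit slightly
toward the line $\chi=\frac12$ and mollify it. The resulting smooth densities
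converge weakly to $\varphi-c\varphi^L$ and satisfy the same bound on discs.
Hence they converge in the seminorm $\cE^{1/2}$. Each of them has mass zero, and
the interior of $\cL$ is connected. So each equals $-\dv\mathbf g$ for a field
$\mathbf g$ as in Lemma~\ref{l:clt}.

By \eqref{e:zero} and the bound on $\Var X^L$, we can therefore make both
\[
 \limsup_N\Var\bigl(\langle h,\varphi_N\rangle-X_{\mathbf g}\bigr)
 \qquad\text{and}\qquad \cE(\varphi+\dv\mathbf g)
\]
arbitrarily small. Lemma~\ref{l:clt} and \eqref{e:zero} now give convergence in
law and convergence of the variance. Test sequences form a vector space, so the
convergence is joint.

(2) Let $Y$ be the pairing of $\bar h$ with a test sequence of probability
measures. By (1), $\Var Y$ is bounded. By Lemma~\ref{l:cov} and
\eqref{e:covunshift}, the covariance of $\mathbf h_N-Y$ is at most
$C\log(C/|P-P'|)$ in absolute value on the relevant compact set. For
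$0<\alpha<1$, the kernel of the $H^{-\alpha}$ norm is $O(|P-P'|^{2\alpha-2})$.
So $\EE\|\phi\,\mathbf h_N\|^2_{H^{-\alpha}}$ is bounded for every $\alpha>0$.
Rellich's theorem gives tightness, and (1) identifies the limit.

(3) Smooth $\varphi$ are covered by (1). By density, it suffices to bound the
variance by $C\|\varphi\|^2_{H^{-1/2}}$. We may assume that $\varphi$ is supported
in a compact interval $J\subset\cL_\chi$. After subtracting a multiple of a fixed
smooth function, we may write $\varphi=g'$, with $g\in H^{1/2}$ supported in $J$.

The pairing is then $\sum_yg_y\eta_y$ minus its mean. Here $\eta_y$ is the
vertical increment at $(m,y)$, and $g_y$ is the average of $g$ over
$[y/N,(y+1)/N]$. Let $J'\subset\cL_\chi$ be a slightly larger interval. With all
indices in $NJ'$, the variance equals
\[
 -\frac12\sum_{y,y'}(g_y-g_{y'})^2\Cov(\eta_y,\eta_{y'})
 +\sum_yg_y^2\,\Cov\Bigl(\eta_y,\sum_{y'}\eta_{y'}\Bigr).
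\]
By Proposition~\ref{p:incr}(1) and \eqref{e:covunshift}, we have
$|\Cov(\eta_e,\eta_{e'})|\le C(1+|e-e'|)^{-2}$. Jensen's inequality then bounds
the first sum by $C\|g\|^2_{H^{1/2}}$.

The sum $\sum_{y'}\eta_{y'}$ is a difference of two heights. It can be computed
along a detour of length $O(N)$ that stays at distance at least $cN$ from
$\{m\}\times NJ$. So its covariance with $\eta_y$ is $O(1/N)$ whenever
$g_y\neq0$. The second sum is thus at most $C\|g\|_{L^2}^2$.
\end{proof}

\section{Whole Columns}\label{s:col}

In this section Assumption~\ref{a:unif} also holds. Along a subsequence, we may
then fix nested contours at a positive distance from all inner and outer points
of the columns considered.

\subsection{Laplace observables}

The first lemma is the covariance computation of \cite[Section~4]{Li}, carried
out for general weights.

\begin{lemma}\label{l:lap}
$\Cov(X_m(e^{s\kappa}),X_{m'}(e^{s'\kappa}))$ converges to \eqref{e:lap}.
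\end{lemma}

\begin{proof}
Put $\ell=e^{s/N}$. The sum $T=(\ell-1)\sum_i\ell^{\lambda_i^{(m)}-i}$, which
converges for $\ell>1$, is a Laurent polynomial in $\ell$. We have
\[
 X_m(e^{s\kappa})=\frac{\ell}{N(\ell-1)^2}\,(T-\EE T).
\]
For large $N$, the variable $T$ is square integrable. Indeed, tilting by
$c^{|\lambda^{(m)}|}$ with $c$ near $1$ only rescales the parameters, and
preserves their admissibility.

The operator of $T$ is $(\ell-1)\oint\psi(\ell z)\psi^*(z)\,dz/(2\pi\ii)$. Both
this operator and $T$ extend to $\ell<1$ as Laurent polynomials. By
Lemma~\ref{l:ferm}, $\Cov(T,T')$ equals
\[
 \oint\!\!\oint\frac{F_m(\ell z)F_{m'}(\ell'w)}{F_m(z)F_{m'}(w)}\,
 (\ell-1)\cZ(\ell z,z)\,(\ell'-1)\cZ(\ell'w,w)\,(\Lambda_{12}-1)
 \frac{dw\,dz}{(2\pi\ii)^2}.
\]
Uniformly on the contours, $F_m(\ell z)/F_m(z)\to e^{sU_\chi(z)}$ and
$(\ell-1)\cZ(\ell z,z)\to1/z$. Also
$N^2(\Lambda_{12}-1)\to ss'zw\,\sK(z,w)$. The value of \eqref{e:lap} does not
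depend on the choice of contours, so the whole sequence converges.
\end{proof}

\begin{lemma}\label{l:id}
For $\chi=\chi'\in(0,1)$ and $s=s'$, the integral \eqref{e:lap} equals
$\cE(e^{s\kappa}\mathbf 1_{\cL_\chi})$.
\end{lemma}

\begin{proof}
Write $U=U_\chi$ and $\Psi(\kappa)=e^{s\kappa}/s$. Let
$\Omega=\{z\in\HH:\Im U<0\}$. Its boundary in $\HH$ is the smooth curve
$\zeta(\chi,\cL_\chi)$, along which $\kappa$ decreases. For a contour $\cC$, let
$\cB$ be the closure in $\HH$ of the symmetric difference of $\Omega$ and the
part of $\HH$ inside $\cC$.

By \eqref{e:pair} and Assumption~\ref{a:unif}, we have
$\Im U_0\ge-C(1-|z|)\Im z$ just inside the unit circle. By \eqref{e:mono},
$\Im U\ge\Im U_0+c\Im z$ there. The same reasoning applies at $|z|=v$. So $\cB$
lies in a compact subset of $v<|z|<1$.

At a point of $\Omega$ outside $\cC$, the inner part of
$\int|s-z|^{-2}|\nu|(ds)$ is bounded. It dominates the outer part, because
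$\Im U<0$. On the rest of $\cB$ the two parts exchange roles. So this integral is
bounded on $\cB$. By \eqref{e:nev} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:bad}
 |U|+|U'|\le C,\qquad |\Im U|\le C\Im z\qquad\text{on }\cB .
\end{equation}
In particular, $\cL_\chi$ is bounded.

Let $B$ be holomorphic near $\cB\cup\cC$, with $B(\bar z)=\overline{B(z)}$. Its
real part may be multivalued. Suppose that $|B'|\le C$ and $|\Im B|\le C\Im z$ on
$\cB$. We claim that
\begin{equation}\label{e:stokes}
 \frac1{2\pi\ii}\oint_\cC\Psi(U)\,dB
 =\frac1\pi\int_{\cL_\chi}\Im B(\zeta(\chi,\kappa))\,\Psi'(\kappa)\,d\kappa .
\end{equation}
The left side is $1/\pi$ times the integral, over the upper half of $\cC$, of the
closed form
\[
 \Im\Psi(U)\,d\Re B-\Im B\,d\Re\Psi(U).
\]
Apply Stokes' theorem to $\cB\cap\{\Im z>\eta\}$. By \eqref{e:bad}, the horizontal
parts of the boundary contribute $O(\eta)$. Letting $\eta\to0$ proves
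\eqref{e:stokes}.

For $w$ inside $\cC$, put
\[
 B_1(w)=\frac1{2\pi\ii}\oint_\cC\Psi(U(z))\,\partial_z\log\sE(z,w)\,dz .
\]
By moving $\cC$, this continues to the whole open half-annulus. For $w\in\Omega$
with $|w|>v$, choose $\cC$ around $w$ and apply \eqref{e:stokes} to
$B=\frac1{2\ii}\log(\sE(\cdot,w)/\sE(\cdot,\bar w))$. Since
$\Im B=\pi G(\cdot,w)$, we get
\[
 \Im B_1(w)=\int_{\cL_\chi}G(\zeta(\chi,\kappa),w)\,\Psi'(\kappa)\,d\kappa .
\]
By continuity, this also holds on the boundary curve of $\Omega$.

Outside $\cC$, the function $B_1$ is the sum of $\Psi(U)$ and a function that is
holomorphic across $\RR$ and real there. By \eqref{e:bad}, we may therefore apply
\eqref{e:stokes} to $B_1$ and the contour $\cC'$. The left side is then
\eqref{e:lap}, and the right side is $\cE(e^{s\kappa}\mathbf 1_{\cL_\chi})$.
\end{proof}

\subsection{Positive association}

\begin{proof}[Proof of Theorem~\ref{t:global}]
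The sequences of partitions form a distributive lattice under inclusion. The
logarithm of the weight is linear in the sizes $|\lambda^{(m)}|$, hence modular.
Each $h(p)$ is increasing. Apply the FKG inequality \cite{FKG} to sequences
confined to a large box, and let the box grow. This gives
\begin{equation}\label{e:fkg}
 \Cov(h(p),h(p'))\ge0\qquad\text{for all }p,p'.
\end{equation}

Let $\psi(\kappa)=e^{s\kappa}$, and let $0\le\phi\le1$ be continuous with compact
support in $\cL_\chi$. By \eqref{e:fkg},
\[
 \Var X_m((1-\phi)\psi)\le\Var X_m(\psi)-\Var X_m(\phi\psi).
\]
By Lemmas~\ref{l:lap} and~\ref{l:id} and Theorem~\ref{t:gff}(1), the right side
tends to $\cE(\psi\mathbf 1_{\cL_\chi})-\cE(\phi\psi)$. This tends to $0$ as
$\phi\uparrow\mathbf 1_{\cL_\chi}$.

Now let $|\varphi|\le C(e^{s\kappa}+e^{-s\kappa})$. By \eqref{e:fkg} again,
$\Var X_m((1-\phi)\varphi)$ is bounded by a constant times the sum of the two
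variances just estimated, for $s$ and $-s$. So $X_m(\varphi)$ is approximated in
$L^2$, for large $N$, by $X_m(\phi\varphi)$. Theorem~\ref{t:gff}(1) applies to
the latter. This gives joint convergence in law and of second moments. Formula
\eqref{e:lap} follows from Lemma~\ref{l:lap}.
\end{proof}

\section{Explicit Examples}\label{s:ex}

\begin{example}[The measure $q^{\mathrm{vol}}$]
Let $q=v^{1/(N+1)}$ and $x_i=q^{-b_ii}$. The weight of a sequence is then
$q^{\sum_m|\lambda^{(m)}|}$, and \eqref{e:adm} holds for every word. So
Theorem~\ref{t:gff} applies whenever the empirical distribution of the letters
converges.

Take a periodic word in which the four letters are equally frequent.
Assumption~\ref{a:unif} fails, and the contours are pinched at every column. The
unfolded limiting weights are $v^{-b\sigma}$ for $\sigma\in\RR$. With
$Z_\chi=v^{-\chi}z$, we find
\[
 U_\chi(z)=\frac1{4\log(1/v)}
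 \Bigl(\log\frac{1+Z_\chi}{1-Z_\chi}+\log\frac{1+1/Z_\chi}{1-1/Z_\chi}\Bigr).
\]
Hence $\cL$ is the whole strip, and
\[
 \zeta(\chi,\kappa)=v^\chi\exp\bigl(2\ii\arctan v^{2\kappa}\bigr).
\]
In the coordinates $(\chi\log(1/v),\,2\arctan v^{2\kappa})$, the field
$\sqrt\pi\,\bar h$ converges to the Gaussian free field on the rectangle
$[0,\log(1/v)]\times(0,\pi)$. The conditions are Neumann on the vertical sides
and Dirichlet on the horizontal sides.
\end{example}

\begin{example}[An outlier]\label{ex:outlier}
Let $v=\frac12$ and $a_i=1$ for all $i$. Take $(b_1,x_1)=(1,\frac32)$ and
$(b_N,x_N)=(-1,\frac23(1-\frac1N))$. Give the other columns weight $\frac12$ and
alternating signs. Assumption~\ref{a:main} holds, so Theorem~\ref{t:gff} applies.

For $0<m<N$, the generating function of $|\lambda^{(m)}|$ is a ratio of two
products \eqref{e:Z}. It exhibits $|\lambda^{(m)}|$ as a sum of independent
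variables, one of which is geometric with parameter $x_1x_N=1-\frac1N$. So
\[
 X_m(1)=\frac{|\lambda^{(m)}|-\EE|\lambda^{(m)}|}N
\]
has an independent summand that tends to a centered exponential variable. By
Cram\'er's decomposition theorem, $X_m(1)$ has no Gaussian limit. Thus
Assumption~\ref{a:unif} cannot simply be dropped from Theorem~\ref{t:global},
and Theorem~\ref{t:gff} does not extend to the whole strip.
\end{example}

\end{document}
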